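\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Waldschmidt constants of linear subspaces]{Waldschmidt constants for ideals of general linear subspaces of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guardo, Harbourne and Van Tuyl conjectured a value for the Waldschmidt constant of many generic lines in $\pr^3$. Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska extended this Nagata type conjecture to disjoint $r$-planes in $\pr^n$. We prove the extended conjecture over the complex numbers for all $r\geq1$ and all $n\geq 2r+1$. As a consequence we obtain the exact asymptotic resurgence of infinitely many unions of very general lines in each $\pr^n$.
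\end{abstract}

\maketitle

\section{Introduction}

For a nonzero homogeneous ideal $I\subset\C[\pr^n]$, let $\alpha(I)$ be its initial degree and let $\gamma(I)=\lim_m\alpha(I^{(m)})/m$ be its Waldschmidt constant. Guardo, Harbourne and Van Tuyl \cite{GHVT} showed that, for smooth subschemes, $\gamma(I)$ controls the asymptotic resurgence
\[\rho_a(I)=\sup\{m/q: I^{(mt)}\not\subseteq I^{qt}\text{ for all }t\gg0\}.\]
For $s\gg0$ generic lines in $\pr^3$ they conjectured that $\gamma(I)$ is the largest real root of $\tau^3-3s\tau+2s$ \cite[Conjecture 5.5]{GHVT}.

More generally, let $I$ be the ideal of $s$ disjoint $r$-planes in $\pr^n$, where $n\geq2r+1$. By \cite[Theorem 2.5]{DHST}, the polynomial
\[\Lambda_{n,r,s}(\tau)=\frac1{n!}\Big(\tau^n-s\sum_{j=0}^r\binom nj(\tau-1)^j\Big)\]
has a unique root $g_{n,r,s}\geq1$, and $\gamma(I)\leq g_{n,r,s}$. Conjecture C of \cite{DHST} asserts equality for $s\gg0$ generic $r$-planes.

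For $r=0$ this is the qualitative form of the conjectures of Nagata and Iarrobino. It follows from a recent theorem of OpenAI \cite{O}, explained in \cite{I,LU}: an ample line bundle $L$ on a smooth complex projective variety of dimension $e\geq2$ has Seshadri constant $(L^e/s)^{1/e}$ at $s\gg0$ very general points. For lines, equality was proved for $s=(n-1)^{n-2}$ in \cite{DHST}, and lower bounds in $\pr^3$ were given in \cite{DFST}.

\subsection{Discussion of results}

We settle all the positive dimensional cases.

\begin{theorem}\label{main}
Let $r\geq1$ and $n\geq2r+1$. There is an $s_0$ such that, for every $s\geq s_0$, the ideal $I$ of $s$ very general $r$-planes in $\pr^n_\C$ satisfies $\gamma(I)=g_{n,r,s}$.
\end{theorem}

Thus Conjectures A, B and C of \cite{DHST} and Conjecture 5.5 of \cite{GHVT} hold over $\C$. By \cite[Corollary 1.3]{GHVT}, the ideal of $\binom{t+n}{n}/(t+1)$ general lines has $\rho_a(I)=(t+1)/\gamma(I)$. This gives the following.

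\begin{corollary}
Let $n\geq3$ and let $s=\binom{t+n}{n}/(t+1)$ be a sufficiently large integer. The ideal $I$ of $s$ very general lines in $\pr^n$ has $\rho_a(I)=(t+1)/g$, where $g$ is the largest real root of $\tau^n-ns\tau+(n-1)s$.
\end{corollary}

Here is the plan of the proof. We call linear subspaces \emph{flats}. We cut the simplex of monomials into slabs, cut these into slabs, and continue until we reach long columns. Along most of a column the flats become coordinate flats, and the problem reduces to one about points. Each stage leaves one bounded piece, where the flats are not explicit. We leave room in that piece and fill the room exactly with small zero dimensional schemes. The main work is to manufacture these schemes from the flats with no loss of volume.

From \cite{O} we take the nodal degeneration behind Lemma \ref{reshape}. The cuts are in the tradition of \cite{CM,D}, and splitting a flat across a cut is a version of the differential Horace method \cite{AH,E}. Obtaining points from colliding lines goes back to \cite{HH}.

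Sections \ref{prelims} and \ref{filling} contain the degeneration and filling lemmas. Section \ref{cells} treats the leftover pieces and Section \ref{points} manufactures points. We prove Theorem \ref{main} for $n\geq4$ in Section \ref{proof} and for $n=3$ in Section \ref{lines}.

\section{Preliminaries}\label{prelims}

Throughout, $c=n-r$, so $2c>n$. We write $[k]=\{1,\ldots,k\}$, and ``general'' means very general.

Let $\Delta(b_1,\ldots,b_e)=\{\xi\in\R^e_{\geq0}:\sum\xi_j/b_j\leq1\}$. Given local analytic coordinates $z_1,\ldots,z_e$, a function satisfies the \emph{condition} $\Delta(b_1,\ldots,b_e)$ at level $m$ if it lies in the ideal generated by the $z^\alpha$ with $\sum\alpha_j/b_j\geq m$. The volume of the condition is that of the simplex. Three shapes have names.
\begin{itemize}
\item A \emph{ball} of radius $u$ is $\Delta(u,\ldots,u)$, a point of multiplicity $u$.
\item A \emph{spike} of radius $u$, length $\ell\geq u$ and slope $\ell/u$ is $\Delta(\ell,u,\ldots,u)$. It depends only on the germ of the $z_1$-axis. In a general spike this germ is general.
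\item A \emph{pancake} is $\Delta(\theta u,u,\ldots,u)$ with $\theta\leq1$. It depends only on its center and the hypersurface $z_1=0$.
\end{itemize}
We also use cylinders over these conditions, and multiplicities along smooth subvarieties.

A \emph{problem} consists of a polytope $P\subset\R^n_{\geq0}$ and finitely many conditions. Let $W_m$ be the space of polynomials with exponents in $mP$ that satisfy the conditions at level $m$, and put
\[h=\limsup_m m^{-n}\dim W_m.\]
We define $h$ in the same way for a real divisor class on a projective variety. The number $h$ is continuous in the real parameters and can only increase under specialization. If $h>0$, then some nonzero section satisfies slightly enlarged conditions.

A problem is \emph{balanced} if the volumes of its conditions add up to the volume of $P$. It is \emph{filled} if it is balanced and $h=0$. One family of conditions \emph{dominates} another if replacing the first by the second never decreases $h$.

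\begin{lemma}\label{merge}
Conditions $\Delta(b_1,b_2,\ldots,b_e)$ and $\Delta(b_1',b_2,\ldots,b_e)$ at two points of the $z_1$-axis specialize to $\Delta(b_1+b_1',b_2,\ldots,b_e)$.
\end{lemma}

\begin{proof}
Expand in $z_2,\ldots,z_e$. The orders of vanishing of each coefficient add when the points collide.
\end{proof}

We call this \emph{merging}. For example, $q^e$ general balls of radius $u$ merge to a ball of radius $qu$. General balls and spikes of radius $u$ merge to one general spike. One fixed pancake of radius $u$ may be included; the spike is then based at its center and still has a general germ.

\begin{lemma}\label{reshape}
Let $e\geq2$ and $b_j\geq3\mu$ for all $j$. A spike of radius $\mu$, with general germ and the same volume as $\Delta(b_1,\ldots,b_e)$, dominates the latter condition in any coordinates at the same point. The same holds for cylinders.
\end{lemma}

\begin{proof}
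We use the moves of \cite[Section 1.5]{LU}. A move acts on a finite set of exponents. It either applies an element of $GL_e(\mathbb Z)$, or passes to the least exponents of the span of the monomials in new local coordinates. It may act on two variables, slice by slice. The new span is a limit of pullbacks of the old one. Hence if some spike condition is injective on the new span, then a general one is injective on the old span.

Two moves are needed. Compression along a primitive vector replaces the $j$ exponents on each parallel lattice line by the positions $0,\ldots,j-1$. For the nodal move, put $\kappa=\min(b_1/3,b_2/2)$ and let $\alpha,\beta>0$ satisfy $\alpha+\beta=b_1b_2/\kappa$. By \cite[Proposition 1.8]{LU} there is a move which, for every real $m\geq0$, takes subsets of $m\Delta(b_1,b_2)$ into
\[m\cdot\operatorname{conv}\{(0,0),(\alpha,0),(\kappa,\kappa),(0,\beta)\}.\]

Choose $\beta$ by writing $b_1b_2/\mu=q\kappa+\beta$ with $q\in\mathbb Z$ and $0<\beta\leq\kappa$. Compression along $(1,1)$ gives the triangle with vertices $(-\beta,0)$, $(\alpha,0)$, $(0,\kappa)$. Since $\mu\leq\kappa$ we have $q\kappa\geq\alpha$. So compression along $(q,-1)$ gives a triangle of base $b_1b_2/\mu$ and height $\mu$. Compression along the base gives $\Delta(b_1b_2/\mu,\mu)$. Repeating with the other variables, we reach the simplex of the spike.

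Thus the level $m+1$ condition of a general spike is injective on polynomials with exponents in $m\Delta(b)$. By translation the spike may be based at the origin. Now let $W$ be any finite dimensional space of germs, and let $W'$ be a complement to the subspace satisfying $\Delta(b)$. Rescaling degenerates $W'$ to a space of such polynomials. So the general spike condition is injective on $W'$. The argument is unchanged if the coefficients involve further variables.
\end{proof}

To \emph{cut} $P$ in the variable $a=x_j$ at $b$, put
\[P^-=P\cap\{\xi_j\leq b\},\qquad P^+=(P\cap\{\xi_j\geq b\})-be_j.\]
We call $P^-$ the \emph{slab}.

\begin{lemma}\label{cut}
We have $h\leq h^-+h^+$, where the conditions are distributed as follows.
\begin{enumerate}
\item A condition may be rescaled by $a\mapsto\ve a$. It then passes to $P^-$.
\item A condition not supported in $a=0$ may be kept fixed. It then passes to $P^+$, and $P^-$ receives the cylinder over its trace on $a=0$.
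\item A flat $\{a=a_0,\ z'=0\}$ of multiplicity $u$ may be \emph{split}, for any $\theta\in[0,1]$. Then $P^-$ receives $\Delta(\theta u,u,\ldots,u)$ at $a=\infty$, and $P^+$ receives $\Delta((1-\theta)u,u,\ldots,u)$ at $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work over Laurent series in a root of $\ve$. For a solution $f$ at level $m$, put $\phi(p)=\ord_\ve f(\ve^pa,z)$ and $T=\phi(1)-\phi(0)$. Let $f^+$ and $f^-$ be the leading coefficients in $\ve$ at $p=0$ and $p=1$. Concavity of $\phi$ gives $\deg_af^-\leq T\leq\ord_af^+$.

By elementary divisors, the solution space has a basis for which the $f^+$ are independent and the $f^-$ are independent. Use $f^-$ when $T\leq mb$, and $f^+/a^{\lceil mb\rceil}$ otherwise. This gives the inequality for any conditions satisfied by these limits, and so proves (1) and (2).

For (3) we may take $\theta$ rational. Put $a_0=\ve^\theta$. The coefficient $f_\alpha(a)$ of $z^\alpha$ vanishes at $a_0$ to order at least $\nu=\max(0,mu-|\alpha'|)$, where $\alpha'$ is the exponent of $z'$. So its concave function $\phi_\alpha\geq\phi$ has a drop in slope of at least $\nu$ at $\theta$. If $a^iz^\alpha$ occurs in $f^+$, then
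\[T\leq\phi_\alpha(1)-\phi_\alpha(0)\leq i-(1-\theta)\nu.\]
If it occurs in $f^-$, then similarly $T\geq i+\theta\nu$.
\end{proof}

The same proof applies to the degeneration of a variety to the normal cone of a divisor, with $a$ a local equation. Parts (1) and (2) also apply to a cut along $\xi_j+\xi_l=b$, where two variables are rescaled. In that case we do not divide $f^+$; it has multiplicity $b$ along $x_j=x_l=0$.

\section{Filling ample classes and boxes}\label{filling}

\begin{proposition}\label{fill}
Let $Y$ be a normal projective variety of dimension $e\geq2$, and let $\mathcal K$ be a compact set of ample real classes. There is a $v_0>0$ such that every $L\in\mathcal K$ is filled by any family of general spikes that have total volume $L^e/e!$, slopes at least $6^e$, and individual volumes in an interval $[v/2,v]$ with $v\leq v_0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} This step is an algebraic analogue of the singular polarizations of \cite{Op}. We may assume that $L=\sum_{i=1}^l\lambda_iA_i$, with the $A_i$ fixed and ample and the $\lambda_i$ bounded away from $0$ and $\infty$. For $\mathbf i\in[l]^{e-1}$ put
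\[w_{\mathbf i}=\lambda_{i_1}\cdots\lambda_{i_{e-1}}(L\cdot A_{i_1}\cdots A_{i_{e-1}})/e!.\]
These numbers add up to $L^e/e!$. Fix $R$ and $\eta>0$. Consider at most $R$ spikes with general germs, based at \emph{arbitrary} distinct smooth points, each of volume at least $\eta$. Suppose they fall into groups of total volumes $w_{\mathbf i}$. We claim that they fill $L$ if their radii are small enough.

Replace the $A_i$ by large multiples depending on $R$; this does not change the $w_{\mathbf i}$. By Bertini, choose normal irreducible $S_i\in|A_i|$ passing smoothly through the points with $i_1=i$ and avoiding the others. Choose divisors on each $S_i$ in the same way, and continue down to curves $C_{\mathbf i}$. By Lemma \ref{reshape}, replace each spike by $\Delta(\lambda_{i_1},\ldots,\lambda_{i_{e-1}},\ell)$ in coordinates adapted to its flag. In each group the numbers $\ell$ add up to $L\cdot C_{\mathbf i}$.

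If $h>0$, there is an effective $\R$-divisor $D\equiv L$ of weighted order greater than $1$ at every point. Write $D=\tau\sum\lambda_iS_i+D'$, where $D'$ is effective and does not contain some $S_i$. The divisor $\sum\lambda_iS_i$ has weighted order exactly $1$ at every point, so $\tau<1$. The restriction of $D'/(1-\tau)$ to that $S_i$ has the same property as $D$. Continuing, we get a divisor of class $L$ on some $C_{\mathbf i}$ with degree greater than $L\cdot C_{\mathbf i}$. This contradiction proves the claim.

\emph{Step 2.} Choose a general very ample $S$ and a $b>0$ such that $L-bS$ is ample for all $L\in\mathcal K$. Cutting along $S$ gives $Y^+=(Y,L-bS)$ and a $\pr^1$-bundle $Y^-$ over $S$ with an ample class. Step 1 prescribes finitely many volumes on each side. Choose a tree with these as vertices, in which every edge joins the two sides.

Assign the largest spikes to the edges, one to each, and reshape each to a ball. If such a ball has radius $u$, then every remaining spike has radius at most $u/6$. By Lemma \ref{reshape} it dominates a pancake $\Delta(\theta u,u,\ldots,u)$ with $1/2\leq\theta\leq1$, in any coordinates. Split each of the balls at the cut. Each of its two pieces can then be merged with any bunch of remaining spikes, giving one spike of radius $u$ with general germ.

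First give each end of each edge a bunch of volume between $\eta$ and $2\eta$, for a small fixed $\eta$. Then work from the leaves to a root. At each vertex, enlarge its bunch on the edge towards the root, and choose the splitting on that edge, so that the vertex receives exactly its prescribed volume. The root receives the rest, which is the right amount. Step 1 now applies on both sides if $v_0$ is small.
\end{proof}

A \emph{box} is a polytope $\prod_j[0,K_j]$. A \emph{straight flat of type} $I$ is given by $x_j=\text{const}$ for $j\in I$, and the other variables are \emph{free}. A \emph{stock} of type $I$ and multiplicity $u$ consists of general straight flats of multiplicity $u$, together with a bounded number of cylinders over general spikes in $\C^I$ of radius $u$ and slope in $[6^n,6^n+1]$. Its \emph{density} is its volume divided by that of the box.

A cut of a balanced box at a prescribed place can be made balanced by splitting one flat from a large stock. On each side, an automorphism of that factor $\pr^1$ makes the position of the pancake general. Merging it with $6^n$ flats returns it to the stock. We split at most one flat at each such cut, so the members of the stocks remain independent.

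\begin{lemma}\label{box}
For each $\eta>0$ there is a $C$ with the following property. Suppose a box carries stocks of multiplicities $u_I$ and densities at least $\eta$, with total density $1$. Suppose their types $I$ pairwise intersect, $|I|\geq2$, and $K_j\geq Cu_I$ for all $j\in I$. Then the box is filled.

The same holds for the product of $\Delta(b,b)$ with a box of sides at least $b\geq C\max u_I$, if one type contains both variables of the triangle and the other types contain neither.
\end{lemma}

\begin{proof}
For $j=1,2,\ldots$ in turn, separate the types containing $j$ by cuts in $x_j$, placed so that all pieces are balanced. Densities do not decrease, and each side retains at least the fraction $\eta$ of its length. Since any two types intersect, each final piece carries a single type $I$.

Expanding in the free variables reduces us to a problem in $\C^I$. Further balanced cuts make its sides comparable to the shortest one. Merge the balls into spikes of slope between $6^n$ and $2\cdot6^n$, rescale, and apply Proposition \ref{fill}.
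\end{proof}

\section{Cells and combs}\label{cells}

Let $K$ be a large constant. A \emph{cell of depth} $k$ and degree $t\gg K$ is a polytope
\[P=\{\xi\in\R^n_{\geq0}:\ \xi_j\leq K_j\ (j\leq k),\ \xi_1+\cdots+\xi_n\leq t\},\qquad K/10\leq K_j\leq4K.\]
Put $d=n-k$. The polarized toric variety $(X,L)$ of $P$ is a $(\pr^1)^k$-bundle over $\pr^d$, with base coordinates $x'=(x_{k+1},\ldots,x_n)$.

Let $J\subset[k]$ be such that $e=c-|J|$ lies in $[0,d]$. A \emph{flat of type} $J$ in the cell is given by equations $x_j=\ell_j(x')$ for $j\in J$ and $e$ equations in $x'$, all affine linear. It has multiplicity $1$. It is \emph{long} if $e=0$. Its volume $v_J(t)$ is that of the part of $P$ where the sum of the $\xi_j$ for $j\in J$ and of $e$ base exponents is at most $1$. The \emph{density} of $N_J$ such flats is
\begin{equation}\label{density}
D_J=\frac{d!}{c!\,(d-e)!}\cdot\frac{N_J}{t^e\prod_{j\in J}K_j},
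\end{equation}
which is the leading term of $N_Jv_J/\vol P$.

General flats are disjoint in $X$. Indeed, a common point of flats of types $J$ and $J'$ imposes $2c-|J\cup J'|\geq d+1$ equations on the base.

Cutting in $x_{k+1}$ at $b$ gives a slab of depth $k+1$ and a cell of depth $k$ and degree $t-b$. A rescaled flat of type $J$ becomes a general flat of type $J\cup\{k+1\}$ in the slab. A fixed one stays in the cell and, if $e<d$, leaves a general flat of type $J$ in the slab. Volumes are additive.

A cell of depth $1\leq k<n$ may carry one \emph{comb}, defined as follows. Let $\nu$ be a multiple of $\binom{n-1}{c-1}$ with $\nu-1<K_k<\nu$. Let $\Gamma$ be a line in the $x_k$ direction, and let $z$ be the other $n-1$ coordinates, centered on $\Gamma$. For each $(c-1)$-subset $I$ of their indices, take $\nu/\binom{n-1}{c-1}$ general flats of type $(I\cap[k])\cup\{k\}$ meeting $\Gamma$. We write these $\nu$ flats as
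\[x_k=a_i+\ell_i(z),\qquad\Lambda_i(z)=0,\]
where $\Lambda_i$ is a space of $c-1$ linear forms. They are still disjoint, since the $a_i$ are distinct. Their traces on a general hyperplane of the base are general and independent. Their total density is $O(1/K)$.

Let $\mathcal N$ be the bundle on $\Gamma$ of linear forms in $z$, with simple poles allowed along $\Lambda_i$ at $a_i$. If the $\Lambda_i$ are coordinate subspaces, and hence also in general,
\begin{equation}\label{balanced}
\mathcal N\cong\OO(\sigma)^{n-1},\qquad\sigma=\nu(c-1)/(n-1).
\end{equation}
The \emph{radius} of the comb is $\mu=(\nu-K_k)/\sigma$, and its \emph{excess} is $\Theta=\sigma\mu^n/n!$. We put
\[\chi=\vol P-(\text{total volume of the flats})+\Theta,\]
with $\Theta=0$ if there is no comb.

\begin{lemma}\label{export}
If the slab of a cut is given a comb, then the remaining cell acquires a general spike of radius $\mu$ and slope $\sigma$, and so of volume $\Theta$.
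\end{lemma}

\begin{proof}
Let $a$ be the variable of the cut, and let $z=\varphi(a)$ be a general germ with $\varphi(0)=0$. Use the flats
\[a=\ve a_i+\ve\ell_i(z-\varphi(\ve a_i)),\qquad\Lambda_i(z-\varphi(\ve a_i))=0.\]
They converge to the comb in the slab. Give $a$ and $\ve$ weight $1$, and give $w=z-\varphi(a)$ weight $\sigma$. The equations of the $i$th flat have initial ideal $(a-\ve a_i,\Lambda_i(w))$. So the initial form of a solution $f\in\C[[\ve]][x]$ lies in the $m$th power of each of these ideals.

Take a nonzero part of this form of degree $j$ in $w$, and set $\ve=1$. If it has degree $q$ in $a$, it is a section of $\operatorname{Sym}^j\mathcal N\otimes\OO(q-m\nu)$. By \eqref{balanced}, $q+\sigma j\geq m\nu$. Therefore $f^+$ has weighted order at least $m\nu$. Division by the power of $a$ given by the thickness of the slab leaves the stated spike.
\end{proof}

Let $Y$ be the blow up of $X$ along the flats and then, if there is a comb, along the strict transform of $\Gamma$. Put $L_\lambda=L-\sum E_i-\lambda E_\Gamma$. We say that the cell has \emph{room} $\eta$ if its flats have density at most $1-\eta$ and, when there is a comb, its long flats have density at most $1/2-\eta$.

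\begin{lemma}\label{ample}
Let $\eta>0$, let $K$ be large in terms of $\eta$, and let $t$ be large in terms of $K$. If the cell has room $\eta$, then $L_\lambda$ is ample for $\lambda=1-\eta/2$.
\end{lemma}

\begin{proof}
The argument allows small changes in $K_j$, $t$ and $\lambda$, so it suffices to prove nefness. A cut is a degeneration to a normal cone, in which the flats form disjoint families. Hence nefness on both pieces implies nefness for general flats.

\emph{Boxes.} Consider a large box of dimension at most $n$, with general straight flats of codimension $c$ and density bounded away from $1$. Add flats so that every type has density bounded below. Separate the types as in Lemma \ref{box}, keeping the same total density in each piece. We are left with general points in boxes of bounded shape. The theorem of \cite{O} quoted in the introduction, applied to finitely many rational classes, gives nefness. This settles the case $d=0$.

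\emph{Only long flats and a comb.} Here it suffices to prove nefness relative to $\pr^d$. Varying the parameters then gives relative ampleness, and hence ampleness for large $t$, uniformly by compactness.

Over a point of the base, $E_i$ is the product of a box and $\pr^{c-1}$, possibly blown up at one point, and $L_\lambda$ is nef on it. The conormal bundle of the strict transform of $\Gamma$ is $\mathcal N$. So $E_\Gamma=\pr^1\times\pr^{n-2}$ and
\begin{equation}\label{restriction}
L_\lambda|_{E_\Gamma}=\OO(\sigma(\lambda-\mu),\lambda),
\end{equation}
which is nef. It remains to treat curves in a fiber $F=(\pr^1)^k$ that lie in no exceptional divisor. We do so by sharing out the degrees $K_j$ among the flats.

An arbitrary straight flat in $F$ costs at most $1$ in each degree. At most $d$ flats that are not long, and not in the comb, meet any one fiber. Now consider the configurations of long flats in $F$ that fail to give an ample class, on a slightly smaller box, even after omitting any $d$ of them. They form a closed set of codimension greater than $d$. Indeed, a subvariety of codimension at most $d$ in a product dominates the product of all but $d$ factors, and general configurations give an ample class by the case of boxes. So general long flats avoid this set in every fiber. Away from the fiber containing $\Gamma$, the flats of the comb can be included in these two arguments.

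In the fiber containing $\Gamma$, the ideal of the union of $\Gamma$ and the comb is generated by the polynomials
\[x_j\prod_{i:\ j\notin J_i}(x_k-a_i),\qquad j<k,\]
where $J_i$ is the type of the $i$th flat. These have degree $\nu-\sigma\leq\nu/2$ in $x_k$. Interpolating between $\lambda=0$ and $\lambda=1$, we see that the comb costs $\nu-\lambda\sigma$ in the degree $K_k$ and a bounded amount in the others. Here for $\lambda=0$ we use the generators $\prod_i(x_k-a_i)$ and those above. What remains of the box has room for the long flats, whose density is at most $1/2-\eta$.

\emph{The general case.} We induct on $d$. Fix $t_*$ large enough for the previous case, and for depth $k+1$ with room $\eta/2$. For $t\gg t_*$, cut off slabs of thickness in $[K,2K]$ until the degree is $t_*$. Keep the comb and the long flats. For the other types keep, at degree $t'$,
\[\big\lfloor N_J\big((t'-t_*)/(t-t_*)\big)^e\big\rfloor\]
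flats. By \eqref{density}, type $J$ contributes to a slab the densities at most $D_Je/d$ and $D_J(d-e)/d$, up to $O(1/K+t_*/t)$. So every slab has room $\eta/2$.
\end{proof}

\begin{corollary}\label{last}
Consider the cells of Lemma \ref{ample} with $t$ bounded and with the radius of the comb, if any, bounded away from $0$. There is a $v_0$ such that $h=0$ after adding any general spikes of total volume $\chi$, slopes at least $6^n$, and volumes in $[v/2,v]$ with $v\leq v_0$.
\end{corollary}

\begin{proof}
There are finitely many choices for the numbers of flats. For each, fix a general $Y$. Without a comb, apply Proposition \ref{fill} to $Y$.

With a comb, \eqref{restriction} shows that every solution is a section of $L_\mu$, and that $L_\mu^n/n!=\chi$. The class $L_\mu=L_\lambda+(\lambda-\mu)E_\Gamma$ is positive on the nonzero classes of $\overline{NE}(Y)$ on which $E_\Gamma\geq0$. These classes and the curves in $E_\Gamma$ generate $\overline{NE}(Y)$. So $L_\mu$ is nef and vanishes only on the ray of $\pr^1\times\{\text{point}\}\subset E_\Gamma$. That ray is $(K_Y+E_\Gamma)$-negative. By the contraction theorem \cite[Theorem 3.7]{KM}, it can be contracted to a normal projective variety, to which $L_\mu$ descends as an ample class. Apply Proposition \ref{fill} there.
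\end{proof}

\section{Making points from flats}\label{points}

A \emph{column} is a cell of depth $n-1$. Put $a=x_n$. The flats that are not long are straight flats whose type contains $n$. We call straight flats of such types \emph{short}, whatever their dimension. A slab cut from a column is a box, in which the long flats become straight with $a$ free.

\begin{proposition}\label{source}
Let $n\geq4$ and let $K$ be large. Suppose the long flats of a column have total density at most $1/2$, and each type has density at least $\frac12\binom nc^{-1}$. There are arbitrarily small $u>0$ with the following property. Any prescribed number of general balls of radius $u$ can be obtained, with no loss of volume, from a number of short $r$-planes and a number of slabs bounded independently of $t$.
\end{proposition}

Note that any large real amount of a short stock is available. To get it, first cut off a slab of suitable thickness and fill it with that stock and the long flats, using Lemma \ref{box}. Unwanted stocks are disposed of in the same way; we make enough surplus for the lemma to apply. The proposition follows by repeated use of the next two lemmas.

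\begin{lemma}\label{lower}
Let $Z\subset[n-1]$ with $|Z|<r$. Suppose we have short stocks of multiplicity $u_0$ with free variables $Z\cup\{j\}$, for all $j\in[n-1]\setminus Z$. Then we can make a general short flat with free variables $Z$, whose multiplicity depends only on $n$ and $u_0$.
\end{lemma}

\begin{proof}
Call the variables outside $Z\cup\{n\}$ by the names $y,w_1,\ldots,w_p$. Then $p\geq c-1\geq2$. Let $F_1$ and $F_2$ be the stocks with free variables $Z\cup\{w_1\}$ and $Z\cup\{w_2\}$. Let $u$ be a large multiple of $u_0$, with $u\ll K$, and put $M=2^{p-1}(p+2)!$.

\emph{Step 1: barriers.} Cut along $\xi_a+\xi_y=u$. The piece cut off is the product of $\Delta(u,u)$ and a box. By Lemma \ref{box}, it is filled by the long flats with $y$ free and a suitable amount of $F_1$. We have thus exchanged that amount of $F_1$ for multiplicity $u$ along a general codimension two flat on which $a$ and $y$ are constant. Call this a \emph{barrier}. Make two barriers. Also make, by merging, $M$ flats of multiplicity $u$ with free variables $Z\cup\{y\}$, and call them \emph{rods}.

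\emph{Step 2: the output.} Place the barriers at $(a,y)=(\ve b_j,y_j)$ for $j=1,2$, and the rods at $(a,w)=(\ve a_i,w^i)$. Cut off a slab of thickness $u$. In a solution, the coefficient of $(y-y_j)^\beta(w-w^i)^\alpha$ vanishes to order $mu-\beta$ at $a=\ve b_j$, and to order $mu-|\alpha|$ at $a=\ve a_i$. So $f^+$ has multiplicity $2mu$ along $(a,y,w)=(0,y_j,w^i)$.

The remaining column therefore receives $2M$ flats of multiplicity $u$ with free variables $Z$. They merge to a cylinder over $\Delta(u,2u,Mu,u,\ldots,u)$ in general position. Several of these, from different slabs, merge to a flat of multiplicity $2Mu$. It remains to fill the slab.

\emph{Step 3: removing the barriers.} In the slab, move $b_1$ and $b_2$ to $0$ and $\infty$. Up to rounding, the coefficient of $a^i$ is then divisible by $(y-y_1)^{mu-i}(y-y_2)^i$. In terms of
\[a'=a(y-y_2)/(y-y_1),\]
we get a box with no barriers and with $y$-side $K_y-u$. The long flats, $F_1$ and $F_2$ remain straight and general. Each rod becomes a curve of bidegree $(1,1)$ in $(a',y)$, with $w$ constant.

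Cut in $y$ at $K_y-2u$, sharing the long flats in proportion. In the first part the rods are straight and general. In the second part, of $y$-side $u$, they remain $(1,1)$-curves. Omitting the sides in $Z$, the volume of a rod decomposes as
\[\frac{u^{p+1}K_y}{(p+1)!}=\frac{u^{p+1}(K_y-2u)}{(p+1)!}+\frac{(2p+2)u^{p+2}}{(p+2)!}+\frac{2u^{p+2}}{(p+2)!}.\]
The three terms are its volumes in the two parts and in the output. So no volume has been lost.

\emph{Step 4: isolating the rods.} In either part, prescribe a small box $B$ whose $w$-sides are bounded multiples of $u$ and whose other sides are full. Cut successively in $w_1,\ldots,w_p$, removing pieces $B_1,\ldots,B_p$ and leaving $B$ with the rods. At the $i$th cut, send to $B_i$ the long flats whose type contains $w_i$, apart from one exception below. Since $|Z|+1\leq r<c$, the type of every long flat contains some $w_i$. So none reaches $B$.

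Complete $B_3,\ldots,B_p$ with $F_1$. In $B_2$ use $F_1$ with density about $1/4$. Complete $B_2$ with long flats of a type containing $w_1$ and $w_2$, withheld from $B_1$. This is the exception, and it takes a fraction $O(u/K)$ of that type. The stock $F_1$ then crosses $B_1$ with density about $1/4$, and we complete $B_1$ with $F_2$.

The cuts in $a$ and $y$ are balanced using $F_2$. The cut in $w_1$ is balanced using the withheld type, and the later cuts using $F_1$. All densities are bounded below and all types have at least $c>n/2$ elements. So Lemma \ref{box} fills every $B_i$.

\emph{Step 5: the two small boxes.} We may ignore the variables in $Z$. We use the following fact. If $e$ sections of an ample bundle $A$ on an $e$-fold generate the ideal of a smooth subvariety, then $A-E$ is base point free and not big on the blow up. So the subvariety fills $A$.

In the first part, choose $w$-sides $uq_1,\ldots,uq_p$ with $\prod q_i=2^{p-1}(p+2)$. The class $(1,q_1,\ldots,q_p)$ has degree $M$. The rods are $M$ general points in $(a',w)$, and we specialize them to a complete intersection.

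In the second part, let
\[Q=[0,2u]^{p-1}\times[0,2(p+1)u].\]
Take the $w$-sides of $Q$, with the last one increased by $Mu$. Balance this box with $F_1$, and exchange that stock, as in Step 1, for $2M$ barriers in the variables $(y,w_p)$. Put $M$ of them at $y=0$ and $M$ at $y=\infty$. Removing them as in Step 3 replaces $y$ by $y'=yR(w_p)$, where $R$ is a general rational function of degree $M$. The box becomes $[0,u]^2\times Q$. The values $\kappa_i$ of $R$ at the rods are general, so the rods become $C_i\times\{w^i\}$, where
\[C_i:\quad a'(y'-\kappa_iy_1)=a_i(y'-\kappa_iy_2)\]
and $a_i$, $\kappa_i$, $w^i$ are general and independent. This family of curves has no base point.

The class of $Q/(2u)$ gives a finite map to $\pr^p$ of degree $(p+1)!$. Compose it with $(z_0^2:z_0z_1:z_1^2:z_2^2:\cdots:z_p^2)$. We get a finite map $\pi$ of degree $M/(p+2)$ onto a quadric in $\pr^{p+1}$. Choose $p+2$ general points $o_j$ of the quadric. Take them as the coordinate points, with coordinates $X_j$. Each line $o_io_j$ meets the quadric transversally, and only at $o_i$ and $o_j$.

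Choose $p+2$ curves $G_j=0$ of our family with no three concurrent, and specialize the rods to $\bigcup_j\{G_j=0\}\times\pi^{-1}(o_j)$. At any point at most two of the $G_j$ vanish. It follows that the $p+2$ sections $G_j\cdot\pi^*X_j$ generate the ideal of this union. The ambient variety has dimension $p+2$, so the box is filled.
\end{proof}

\begin{lemma}\label{shrink}
From general balls of radius $u\ll K$ we can make a general ball of radius $u/2$.
\end{lemma}

\begin{proof}
Measure lengths in units of $u$, and let $b$ be a large integer depending only on $n$. In a slab of thickness about $b$ we can isolate a corner box with any bounded sides of length at least $b$. To do so, cut in $x_1,\ldots,x_{n-1}$, sending each long flat outwards at the first opportunity. Lemma \ref{box} fills the outer pieces with balls. It applies because a long flat is free in all the short directions of its piece.

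A $q$-\emph{batch} consists of $q^{n-1}$ spikes of length $b$ and radius $b/q$, with general germs, based at general points of one hyperplane $a=\text{const}$. Balls give $b$-batches.

Take $2^n$ $q$-batches, bring them to $a=0$, and merge their spikes in pairs to length $2b$. Cut off a slab of thickness $b$. Division of $f^+$ by $a^{mb}$ leaves a $2q$-batch. In the slab the germs become straight, so the $(2q)^{n-1}$ spikes merge to a ball of radius $2b$ at a corner. Isolate
\[\big([0,3b]^{n-1}\times[0,b]\big)\cap\{\xi_1+\cdots+\xi_n\geq2b\}.\]
This is a fixed polytope scaled by $b$, so Proposition \ref{fill} fills it with balls. We can thus make $q$-batches with $q$ as large as we like.

Finally put one ball of radius $b$ at $a=0$, and cut off a slab of thickness $b-1/2$. The remaining column receives a ball of radius $1/2$. In the slab consider
\[\big([0,\ell]\times[0,3b]^{n-2}\times[0,b-\tfrac12]\big)\cap\{\xi_1+\cdots+\xi_n\geq b\},\qquad 2b\leq\ell\leq3b,\]
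followed in the $x_1$ direction by $q^{n-1}-1$ boxes of the same volume. Choose $q$, depending only on $n$, so that the spikes of a $q$-batch are small enough for Proposition \ref{fill} on all these polytopes. Choose $\ell$ so that their common volume is that of a whole number $R$ of such spikes. Isolate their union, put $R$ batches in it, and cut in $x_1$, giving each polytope one spike from each batch. Within one polytope these spikes are independent and general, so they fill it.
\end{proof}

\section{Proof of Theorem \ref{main} for $n\geq4$}\label{proof}

Call a cell \emph{$\eta$-regular} if for every type $J$ the number $N_J$ of flats outside the comb satisfies $|N_J/N_J^0-1|\leq\eta$, where
\[N_J^0=\frac{c!}{\binom nc}\cdot\frac{t^e}{e!}\prod_{j\in J}K_j.\]
These numbers have densities $\binom de/\binom nc$, which add up to $1$. The long flats have density at most $r/n<1/2$. The traces of all flats on a hyperplane of the base have density $r/n$. Moreover $K_{k+1}\,dN_J^0/dt=N^0_{J\cup\{k+1\}}$, so these proportions reproduce themselves in slabs.

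\begin{proposition}\label{induction}
There are $\eta_0,\ldots,\eta_{n-1}>0$ and $K$ such that every $\eta_k$-regular cell of depth $k$ with $\chi=0$ and sufficiently large degree has $h=0$. The bound on the degree may depend on a positive lower bound for the radius of the comb, if there is one.
\end{proposition}

\begin{proof}
Choose $1\gg\eta_{n-1}\gg\cdots\gg\eta_0\gg1/K$. We use descending induction on $k$.

Let $k=n-1$. Choose $T$ so that Corollary \ref{last} applies, for degrees in $[T,2T]$, to the column carrying only the long flats and the comb. By Proposition \ref{source}, make sufficiently small balls whose total volume is the value of $\chi$ for that column at some degree in this interval. Use up all other short stocks in filled slabs, one type at a time. No volume is lost, so we arrive at exactly that degree. Merge the balls into spikes of slope between $6^n$ and $2\cdot6^n$, and apply Corollary \ref{last}.

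Now let $d=n-k\geq2$. Choose $\eta$ with $\eta_k\ll\eta\ll\eta_{k+1}$. Choose $T$ large enough for the proposition at depth $k+1$ without a comb, and for Lemma \ref{ample} with room $\eta/2$. Let $v_0$ be given by Corollary \ref{last} for degrees in $[T-1,T+1]$. Fix $\nu\in[2K,3K]$ divisible by $\binom{n-1}{c-1}$. Fix a small radius $\mu$ whose excess is less than $v_0/2$. Only now take $t$ large.

\emph{Making spikes.} Cut off a slab with a comb, of thickness near $\nu-\sigma\mu$, with the other flats in the proportions $N^0$. Some type in the cell has $e\geq2$. Moving one flat of that type into the slab changes by $O(1/t)$ the thickness at which the slab has $\chi=0$. Adjusting the number of these flats by a relative amount $O(\eta_k)$, we obtain a slab with $\chi=0$ whose comb has radius $\mu+O(1/t)$.

This slab has $h=0$ by induction, and Lemma \ref{export} gives a general spike. Repeat until the spikes have total volume $S$ within $1$ of $\eta\vol P(T)$, where $P(T)$ is the cell in degree $T$. The number of repetitions is bounded independently of $t$. The remaining cell is therefore $2\eta_k$-regular, and it has $\chi=S$. We again call its degree $t$ and its numbers $N_J$.

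\emph{Lowering the degree.} Keep the spikes, the long flats and the original comb. For the other types and $T\leq t'\leq t$, put
\[N_J(t')=\psi(t')N_J\cdot(t'/t)^e,\]
where $\psi$ is determined by $\chi=S$. This equation has the form $A(t')-\psi B(t')=S$. Here $A$ and $B$ are polynomials of degree $d$. Their leading coefficients are comparable to $\prod K_j$, and their other coefficients are bounded in terms of $K$. As $\psi(t)=1$ and $T$ is large, we get
\[\psi=1+O(\eta),\qquad t'\psi'=O(\eta).\]

Subdivide $[T,t]$ into intervals of length between $2K$ and $3K$. At each division point, round the $N_J(t')$ to integers and move the point to restore $\chi=S$. For fixed numbers of flats, $\partial\chi/\partial t'$ is comparable to $K^kt'^{\,d-1}$. On the other hand $v_J=O(K^{k-1}t'^{\,d-1})$ when $e\geq1$. So each point moves by $O(1/K)$.

Cut at these points. Every slab has $\chi=0$ by additivity, and it is $O(\eta)$-regular. So it has $h=0$ by induction. The last cell has degree within $1$ of $T$, has room $\eta/2$, and has $\chi=S$. Corollary \ref{last} gives $h=0$ for this cell with its spikes, and Lemma \ref{cut} completes the induction.
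\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cell of depth $0$ and degree $t$ with $s$ flats has $\chi=\Lambda_{n,r,s}(t)$. Take $t=g=g_{n,r,s}$. As $s\to\infty$ we have $g^c\sim\binom nc s$, so this cell is $\eta_0$-regular. By Proposition \ref{induction}, $h=0$.

Suppose $f\in I^{(m)}$ is a nonzero form of degree less than $gm$. Then the products of powers of $f$ with arbitrary polynomials give $h>0$, a contradiction. Hence $\gamma(I)\geq g$. The opposite inequality is \cite[Theorem 2.5]{DHST}.
\end{proof}

\section{Lines in $\pr^3$}\label{lines}

The hypothesis $n\geq4$ was needed only to have $p\geq2$ in Lemma \ref{lower}. For $n=3$ we cut each column into columns of two special kinds. Fix a small absolute constant $\delta$, and take the $\eta_k$ much smaller than $\delta$. The short lines have types $\{1,3\}$ and $\{2,3\}$. In the next two lemmas, both types have density bounded below, $\chi=0$, and $t$ is large.

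\begin{lemma}\label{empty}
A column with no long lines and no comb has $h=0$.
\end{lemma}

\begin{proof}
Choose $\ell$ so that the lines of type $\{1,3\}$, viewed as points of the plane, balance the trapezoid $\{\xi_1\leq K_1,\ \xi_1+\xi_3\leq\ell\}$. They fill it, by one cut, Lemma \ref{box} and Proposition \ref{fill}. They therefore fill its translates as well.

Impose these lines and expand in $x_2$. The coefficients of $x_2^j$ divisible by $a^{\lceil m(t-\ell)\rceil-j}$ form a space of dimension $o(m^2)$. So, up to $o(m^3)$ dimensions, the limit of the solution space under $a\mapsto\ve a$ has exponents with $\xi_2+\xi_3\leq t-\ell$. For each power of $x_1$ this is a second trapezoid. It is balanced by the lines of type $\{2,3\}$, and they fill it in the same way.
\end{proof}

We also allow a \emph{long comb}, which consists of $\nu$ general long lines meeting $\Gamma$. Here $\Lambda_i$ is one general linear form in two variables, so \eqref{balanced} and Lemma \ref{export} still hold. In the proof of Lemma \ref{ample}, the ideal in the fiber containing $\Gamma$ is now $(x_1)$. So the comb costs only $(1-\lambda)\nu$. Hence Lemma \ref{ample} and Corollary \ref{last} hold for long combs with no separate bound on the long lines.

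\begin{lemma}\label{dense}
A column whose long lines have density $1-\delta'$, with $\delta\leq\delta'\leq10\delta$, has $h=0$. It may carry a long comb.
\end{lemma}

\begin{proof}
As in Proposition \ref{induction}, it suffices to make small balls. Follow Lemma \ref{lower} with $Z=\emptyset$, $y=x_1$, $w=x_2$, $p=1$ and $M=6$. Put only the two barriers, the rods and the long lines in the slab. The slab is balanced when
\[\delta'K_1K_2u=u^2K_2+6(u^2K_1/2-u^3/3).\]
This has a real solution $u$ comparable to $\delta K$.

Barriers and rods are now lines of multiplicity $u$. Lemma \ref{reshape} makes them from real amounts of stock. The cuts in $y$ and $w$ are balanced with long lines, and the pieces $B_1$ contain only long lines. The barriers of Step 5 are made from long lines. The real amounts needed for them come from auxiliary cuts in $w$, which remove boxes filled with long lines. The rest of that proof is unchanged, and gives balls of radius $O(\delta K)$.

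In each slab of Lemma \ref{shrink}, first make two balanced cuts that remove boxes containing only long lines. They leave a box with no lines, whose sides in $x_1$ and $x_2$ are comparable to $\sqrt\delta K$. Since $\sqrt\delta K\gg\delta K$, the proof of that lemma runs inside this box.
\end{proof}

Now take a regular column without a comb. Its three types have densities near $1/3$. Make a balanced cut in $x_2$, giving one part $A$ all the long lines and lines of type $\{2,3\}$ of density about $2\delta$. Then cut $A$ in $x_1$, giving one part all the long lines and lines of type $\{1,3\}$ of density about $2\delta$. Lemma \ref{dense} applies to this part, and Lemma \ref{empty} applies to the other two. So $h=0$.

Columns with combs occur only in the step ``Making spikes'' at depth $1$. There are boundedly many of them, and we are free to choose their composition. Give each a long comb and the proportions of $A$. The cut in $x_1$ leaves the whole comb with the long lines, so again $h=0$. The proof of Proposition \ref{induction} at depths $1$ and $0$ now applies as written. This proves Theorem \ref{main} for $n=3$.

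\medskip

The proof gives no useful value for $s_0$. It also leaves open the finer question raised in \cite[Section 5]{GHVT}: whether, for $s\gg0$ generic lines, every symbolic power has the expected Hilbert function in every degree.

\end{document}
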